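\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\allowdisplaybreaks
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{propo}[lem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sL}{\sqrt{\mathcal{L}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}[1]{\mathds{1}_{#1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Spherical maximal operator and reflection groups]{Optimal bounds for the generalized spherical maximal operator associated with an arbitrary reflection group}
\author{Claude}
\date{Autonomous unpublished manuscript}

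\begin{abstract}
We study Stein's generalized spherical maximal operator in the Dunkl setting, for an arbitrary finite reflection group with positive multiplicities. We show that its exact range of $L^p$-boundedness, endpoints included, is the one found for radial functions by Nowak, Roncal and Szarek. In rank two this is unconditional. In rank $n\ge3$ it is unconditional outside an explicit interval of exponents, and inside that interval it follows from Sogge's local smoothing conjecture in $\RR^n$, whose proof has recently been announced. The main step is that Euclidean local smoothing with an $\ep$ loss implies local smoothing with no loss for the Dunkl wave equation. A characterization of compactly supported radial multipliers and sharp Bochner--Riesz bounds follow.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $n\ge2$ and let $R$ be a reduced root system that spans $\RR^n$, not necessarily crystallographic, with $|\a|^2=2$ for $\a\in R$. Denote by $s_\a$ the reflection in the wall $\a^\perp$, by $G$ the group generated by these reflections, and by $R_+$ a positive subsystem. Given a $G$-invariant multiplicity $k\colon R\to(0,\infty)$, put
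$$
w(x)=\prod_{\a\in R_+}|\ip{\a}{x}|^{2k_\a},\qquad \gamma=\sum_{\a\in R_+}k_\a,\qquad N=n+2\gamma.
$$
The real number $N$ is the homogeneous dimension of the measure $dw=w(x)\,dx$. The Dunkl operators and the Dunkl Laplacian are
$$
T_vf(x)=\partial_vf(x)+\sum_{\a\in R_+}k_\a\ip{\a}{v}\frac{f(x)-f(s_\a x)}{\ip{\a}{x}},\qquad \LL=-\sum_{i=1}^nT_{e_i}^2.
$$
For $\b>(1-N)/2$, the generalized spherical means and their maximal operator are
$$
M_t^\b f=\mathcal J_{\b+N/2-1}\big(t\sL\big)f,\qquad M_*^\b f=\sup_{t>0}|M_t^\b f|,
$$
where $\mathcal J_\nu(s)=2^\nu\Gamma(\nu+1)s^{-\nu}J_\nu(s)$. The function $u(x,t)=M_t^\b f(x)$ solves the Euler--Poisson--Darboux equation $u_{tt}+\frac{N-1+2\b}{t}u_t+\LL u=0$ with initial value $f$.

When $k=0$, $M^\b_*$ is Stein's operator \cite{St2}. On radial functions it reduces to the one-dimensional operator $M_*^{N/2-1,\b}$, whose exact range of boundedness was found by Nowak, Roncal and Szarek \cite{NRS}. They conjectured \cite[Conjecture 1.7]{NRS} that, for $k=0$, general functions obey the same conditions as radial ones. Their radial theorem holds for every real dimension, so the same question arises for every pair $(R,k)$. This is the question we address.

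The only deep Euclidean input is the following estimate, where $2n/(n-1)\le q<\infty$:
\begin{equation}\tag{$\mathrm{LS}_q$}
\big\|e^{it\sqrt{-\Delta}}f\big\|_{L^q(\RR^n\times[1,2])}\lesssim_\ep\|f\|_{W^{\frac{n-1}2-\frac nq+\ep,\,q}(\RR^n)}\qquad\text{for all }\ep>0.
\end{equation}
It holds for $q=2(n+1)/(n-1)$ by Bourgain and Demeter \cite{BD}, and for $n=2$, $q=4$ by Guth, Wang and Zhang \cite{GWZ}. The case $q=2n/(n-1)$ is Sogge's conjecture \cite{So}. A proof in all dimensions was announced in \cite{OA}, see also \cite{W}. Since it has not yet been refereed, we keep that case as a hypothesis when $n\ge3$.

Our main results read as follows.

\begin{bigthm}\label{thm:A}
Let $\b>(1-N)/2$ and $1\le p<\infty$. Assume at least one of the following:
\begin{itemize}
\item[(a)] $n=2$;
\item[(b)] $p\le2$ or $p>2+4/(n-1+4\gamma)$;
\item[(c)] $(\mathrm{LS}_q)$ holds for $q=2n/(n-1)$.
\end{itemize}
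Then $M_*^\b$ is bounded on $L^p(dw)$ if and only if $p>1$ and
\begin{equation}\label{cond}
\left\{\begin{array}{c}
\b>\max\Big(1-N+\frac Np,\ \frac1p+\frac{1-N}2,\ \frac{1-N}p\Big)\\[3pt]
\textrm{\footnotesize with equality allowed when $p>\frac{2N}{N-1}$}
\end{array}\right\}.
\end{equation}
\end{bigthm}

Define $\sigma(p)$ and $q_k$ by
$$
\sigma(p)=\frac{N-1}2-\frac Np,\qquad \frac1{q_k-2}=\frac1{q-2}+\gamma.
$$
Thus $q=2n/(n-1)$ gives $q_k=2N/(N-1)$, while $q=2(n+1)/(n-1)$ gives $q_k=2+4/(n-1+4\gamma)$.

\begin{bigthm}\label{thm:B}
Assume $(\mathrm{LS}_q)$ and let $q_k<p<\infty$. Then
$$
\Big(\int_1^2\big\|e^{it\sL}f\big\|_{L^p(dw)}^p\,dt\Big)^{1/p}\lesssim\big\|(1+\LL)^{\sigma(p)/2}f\big\|_{L^p(dw)}.
$$
\end{bigthm}

Note that the hypothesis has an $\ep$ loss of derivatives and the conclusion has none.

\begin{bigcor}\label{cor:C}
Assume $(\mathrm{LS}_q)$ and let $1<p<q_k'$. For a bounded function $m$ supported in $[1/2,2]$, the following are equivalent.
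\begin{itemize}
\item[(i)] $m(\sL)$ is bounded on $L^p(dw)$.
\item[(ii)] $m(\sL)$ is bounded on the radial functions in $L^p(dw)$.
\item[(iii)] $\int_\RR|\widehat m(t)|^p(1+|t|)^{(N-1)(1-p/2)}\,dt<\infty$.
\end{itemize}
In particular, under (a) or (c) above, the Bochner--Riesz operator $(1-\LL)_+^\delta$ is bounded on $L^p(dw)$ whenever $1<p<\infty$ and $\delta>\max\big(N\big|\frac1p-\frac12\big|-\frac12,\,0\big)$.
\end{bigcor}

We now compare these statements with earlier work. For $k=0$, Stein's results were extended by Bourgain \cite{B}, by Miao, Yang and Zheng \cite{MYZ} and by Liu, Shen, Song and Yan \cite{LSSY}; see the survey \cite{Ro}. For radial functions, Theorem~\ref{thm:A} is \cite[Corollary 1.3]{NRS}, which sharpened \cite{CNR}. Local smoothing for radial Euclidean data is due to M\"uller and Seeger \cite{MS}, and the equivalence of (ii) and (iii) to Garrig\'os and Seeger \cite{GS}. Heo, Nazarov and Seeger \cite{HNS} proved the Euclidean counterparts of Theorem~\ref{thm:B} and Corollary~\ref{cor:C} for $n\ge4$, with $2(n-1)/(n-3)$ in place of $q_k$.

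For $k>0$ and non-radial functions less was known. The case $\b=0$ was studied by Deleaval \cite{De}. Bochner--Riesz means were treated by Thangavelu and Xu \cite{TX} above the critical index, and by Dai and Ye \cite{DY} for $G=\ZZ_2^n$ in the Stein--Tomas range $p\ge2(N+1)/(N-1)$. We know of no earlier sharp local smoothing estimate for general reflection groups. Our unconditional threshold $2+4/(n-1+4\gamma)$ is always below $2(N+1)/(N-1)$.

Theorem~\ref{thm:A} does not cover $k=0$, because the endpoint argument uses that the origin is the only point lying on all the walls. It does have a Euclidean consequence. Take $G=\ZZ_2^2$ and $k_i=(n_i-1)/2$ with integers $n_1,n_2\ge2$. Then part (a) shows, unconditionally, that \cite[Conjecture 1.7]{NRS} holds with its endpoint line for all functions of $(|x'|,|x''|)$ on $\RR^{n_1}\times\RR^{n_2}$.

The obstacle for general $G$ is the lack of an explicit formula for the Dunkl kernel. We use instead the first order system that the kernel satisfies, as R\"osler and de Jeu \cite{RJ} did for asymptotics inside a chamber. The system yields a bound that is uniform up to the walls. It also lets us transplant the problem to $\RR^n$, one dyadic frequency box at a time, in the spirit of Guy's theorem for the Hankel transform \cite{Guy}. The result is a Euclidean estimate with the singular weight $w^{1-p/2}$. Interpolating $(\mathrm{LS}_q)$ with a weighted $L^2$ bound produces exactly this weight at $p=q_k$. For $p>q_k$ there is a power gain away from the origin, and a comparison with a Radon transform removes the $\ep$ loss near the origin.

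\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:aux} collects known facts and states three lemmas. Section~\ref{sec:B} derives from them a single-frequency estimate, Theorem~\ref{thm:B} and Corollary~\ref{cor:C}. Theorem~\ref{thm:A} is proved in Section~\ref{sec:A}, and the lemmas in Section~\ref{sec:lem}.

\medskip
\noindent\textbf{Notation.}
We write $\|\cdot\|_p$ for the norm in $L^p(dw)$, $p'$ for the conjugate exponent, and $\wedge,\vee$ for minimum and maximum. Constants implicit in $\lesssim$ and $\simeq$ may depend on $R$, $k$, $p$, $q$, $\b$, on an arbitrarily small $\ep>0$ and on an arbitrarily large $M$. The letter $c$ denotes a small positive constant that may change from line to line. Boundedness of $M_*^\b$ means the a priori inequality for Schwartz functions.

\section{Auxiliary results}\label{sec:aux}

\noindent\underline{\textbf{The Dunkl transform.}}
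For the facts in this paragraph see \cite{R1}. The Dunkl kernel $E$ is the entire function determined by $T_vE(\cdot,\xi)=\ip v\xi E(\cdot,\xi)$ and $E(0,\xi)=1$. For real $x,\xi$ and $g\in G$,
$$
E(ix,\xi)=E(i\xi,x)=E(igx,g\xi)=\overline{E(-ix,\xi)},\qquad |E(ix,\xi)|\le1.
$$
With a suitable constant $c_k$, the transform $\mathcal F_kf(\xi)=c_k^{-1}\int f(x)E(-ix,\xi)\,dw(x)$ is unitary on $L^2(dw)$, and $m(\sL)=\mathcal F_k^{-1}m(|\cdot|)\mathcal F_k$. On radial functions $\mathcal F_k$ is the Hankel transform of order $N/2-1$.

\medskip
\noindent\underline{\textbf{Radial multipliers.}}
By R\"osler's theorem \cite[Theorem 4.1]{R2}, $M_r^0f(x)$ is the integral of $f$ against a probability measure supported in
\begin{equation}\label{supp}
\big\{y:\ \dist(y,Gx)\le r,\ \ |y|\ge\big||x|-r\big|\big\}.
\end{equation}
Being symmetric, $M^0_r$ is a contraction on every $L^p(dw)$. Hankel inversion gives
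$$
m(\sL)=\int_0^\infty K_m(r)M^0_r\,r^{N-1}dr,\qquad K_m(r)=C_N\int_0^\infty m(s)\mathcal J_{N/2-1}(rs)s^{N-1}ds.
$$
For the Poisson operator $\mathcal P_1$, where $\mathcal P_t=e^{-t\sL}$, one has $K_m(r)\simeq(1+r)^{-N-1}$. Hence $|m(t\sL)f|\lesssim\mathcal P_t|f|$ for every even Schwartz function $m$. The operator $f\mapsto\sup_t\mathcal P_t|f|$ is bounded on $L^p(dw)$ for $p>1$, by Stein's maximal theorem for symmetric diffusion semigroups \cite{St1}.

Let $m(s)=e^{\pm its}a(s/\lambda)$, where $\lambda\ge1$, $1\le t\le2$ and $a$ lies in a bounded subset of $C_c^\infty(0,\infty)$. Bessel asymptotics and integration by parts give
$$
|K_m(r)|\lesssim\lambda^N(1+\lambda r)^{-(N-1)/2}(1+\lambda|r-t|)^{-M}.
$$
Consequently
\begin{equation}\label{crude}
\|m(\sL)f\|_\infty\lesssim\lambda^{(N-1)/2}\|f\|_\infty,\qquad |m(\sL)f|\lesssim\lambda^{(N+1)/2}\,\mathcal P_1|f|.
\end{equation}
Put $\mathcal A=\{1/4\le|y|\le4\}$. By \eqref{supp} we also have
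\begin{equation}\label{tail}
|m(\sL)f(x)|\lesssim\lambda^{-1}\mathcal P_1|f|(x)
\end{equation}
in two situations: when $f$ vanishes on $\{y:\dist(y,Gx)\le3\}$, and when $|x|\le1/4$ and $f$ vanishes on $\mathcal A$.

Fix real $\chi,\varphi\in C_c^\infty(0,\infty)$ with $\chi=1$ on $[1/4,4]$ and $\varphi=1$ on the support of $\chi$. Set
$$
U_t^\lambda=e^{it\sL}\chi(\sL/\lambda),\qquad V_t^\lambda=e^{it\sqrt{-\Delta}}\chi(\sqrt{-\Delta}/\lambda),\qquad P_j=\varphi(2^{-j}\sL).
$$
Estimates for $U_t^\lambda$ pass to $U_{-t}^\lambda$ by complex conjugation. Interpolation between $L^2$ and $L^\infty$ gives
\begin{equation}\label{LP}
\sum_{j\in\ZZ}\|P_jf\|_p^p\lesssim\|f\|_p^p,\qquad 2\le p<\infty.
\end{equation}

\medskip
\noindent\underline{\textbf{Weights.}}
For $p>2$ and dyadic $\lambda\ge2$, let
$$
\omega=w^{1-p/2},\qquad \varrho_\lambda(x)=\lambda(|x|\wedge1).
$$
Multiplication by $w^{1/2}$ is an isometry of $L^p(dw)$ onto $L^p(\omega\,dx)$. For dyadic $\mu\in[1,\lambda]$ put
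$$
\Omega_1=\{\varrho_\lambda\le1\},\qquad\Omega_\mu=\{\mu/2<\varrho_\lambda\le\mu\}\quad(\mu>1).
$$
These sets partition $\RR^n$, and $\Omega_\lambda=\{|x|>1/2\}$.

We call a weight \emph{linear $A_p$} if, for every direction, its restrictions to almost all lines in that direction are Muckenhoupt $A_p$ weights, with a common bound for all the constants. See \cite[Chapter 7]{Du} for the standard properties of $A_p$.

Suppose that $\gamma(p-2)<1$. Then $\omega$ is a geometric mean of the weights $|\ip\a x|^{-\gamma(p-2)}$, so it is in $A_1(\RR^n)$ and is linear $A_1$. For $0\le c<1$, the weight $(1+\varrho_\lambda)^{-c}\simeq\lambda^{-c}\vee(1\wedge(\lambda|x|)^{-c})$ is linear $A_1$, uniformly in $\lambda$. Since $u_1u_2^{1-p}\in A_p$ for $u_1,u_2\in A_1$, it follows that
\begin{equation}\label{Ap}
(1+\varrho_\lambda)^c\,\omega\ \text{ is linear $A_p$, uniformly in $\lambda$, for }0\le c<1.
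\end{equation}

\medskip
\noindent\underline{\textbf{Transplantation operators.}}
Put $\EE(x,\xi)=\sqrt{w(x)w(\xi)}\,E(ix,\xi)$.

\begin{lem}\label{lem:E}
The function $\EE$ is bounded on $\RR^n\times\RR^n$.
\end{lem}

For estimates of this kind with a regular spectral parameter see \cite{RJ,La}. We need uniformity in both variables, and so we give a full proof.

Let $\a_1,\dots,\a_n$ be the simple roots and $\varpi_1,\dots,\varpi_n$ the dual basis. A \emph{box} is a set
$$
\Xi=h\Big\{\sum_i\xi_i\varpi_i:\ b_i/2<\xi_i<2b_i\Big\},\qquad h\in G,\quad b_i\in2^{\ZZ}.
$$
Fix a real $\psi\in C_c^\infty(1/2,2)$ with $\sum_j\psi(2^js)^2=1$ for $s>0$. Put $\psi_\Xi(h\sum\xi_i\varpi_i)=\prod_i\psi(\xi_i/b_i)$, so that $\sum_\Xi\psi_\Xi^2=1$ off the walls. With $\widehat f$ the unitary Euclidean Fourier transform, define
$$
W_\Xi f(x)=c_k^{-1}\int\EE(x,\xi)\psi_\Xi(\xi)\widehat f(\xi)\,d\xi,
$$
and let $W_\Xi^*$ be the adjoint in $L^2(dx)$.

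\begin{lem}\label{lem:W}
Let $1<p<\infty$ and let $u$ be a $G$-invariant linear $A_p$ weight. Then $W_\Xi$ and $W_\Xi^*$ are bounded on $L^p(u\,dx)$. The bound is uniform in $\Xi$ and depends on $u$ only through its linear $A_p$ constant.
\end{lem}

\noindent\underline{\textbf{A weighted Euclidean estimate.}}

\begin{lem}\label{lem:V}
Assume $(\mathrm{LS}_q)$. There is $p_*>q_k$, with $\gamma(p_*-2)<1$, such that for each $p\in(q_k,p_*)$ and some $c>0$
$$
\int_1^2\!\!\int_{\RR^n}|V_t^\lambda f|^p(1+\varrho_\lambda)^c\,\omega\,dx\,dt\lesssim\lambda^{p\sigma(p)}\int_{\RR^n}|f|^p\omega\,dx,
$$
uniformly in dyadic $\lambda\ge2$.
\end{lem}

The three lemmas are proved in Section~\ref{sec:lem}.

\section{Proofs of Theorem \ref{thm:B} and Corollary \ref{cor:C}}\label{sec:B}

\subsection{The single-frequency estimate}

\begin{propo}\label{prop}
Assume $(\mathrm{LS}_q)$ and let $q_k<p<\infty$. There is $c>0$ such that, with $h_\lambda=\varrho_\lambda^c+\varrho_\lambda^{-c}$,
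$$
\int_1^2\!\!\int_{\RR^n}|U_t^\lambda f|^p\,h_\lambda\,dw\,dt\lesssim\lambda^{p\sigma(p)}\|f\|_p^p,
$$
uniformly in dyadic $\lambda\ge2$.
\end{propo}

\begin{proof}
Write $\|\cdot\|_{p,\mu}$ for the operator norm from $L^p(dw)$ to $L^p(\Omega_\mu\times[1,2],dw\,dt)$.

\medskip
\noindent\textbf{Step 1: reduction.}
It suffices to show that, for $q_k<p<p_*$,
\begin{equation}\label{goal}
\|U^\lambda\|_{p,\mu}\lesssim\mu^{-c}\lambda^{\sigma(p)}.
\end{equation}
Indeed, by \eqref{crude} this holds for $p=\infty$ with $c=0$. As $\sigma$ is affine in $1/p$, interpolation extends \eqref{goal} to all $p\in(q_k,\infty)$. Summing over $\mu$ gives the proposition with $(1+\varrho_\lambda)^c$ in place of $h_\lambda$, and these two weights are comparable outside $\Omega_1$.

To treat $\Omega_1$, let $\lambda=2^j$. The operator $P_j$ is bounded on $L^\infty$ and its kernel is $O(\lambda^N)$. Hence $\|U_t^\lambda f\|_\infty\lesssim\lambda^{N/p}\|U_t^\lambda f\|_p$. Since $\int_{\Omega_1}h_\lambda\,dw\lesssim\lambda^{-N}$, the reduction is complete.

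\medskip
\noindent\textbf{Step 2: decomposition into boxes.}
Comparing kernels, we find that
$$
U_t^\lambda=\sum_\Xi U_{t,\Xi}^\lambda,\qquad U_{t,\Xi}^\lambda=w^{-1/2}\,W_\Xi V_t^\lambda W_\Xi^*\,w^{1/2},
$$
with strong convergence on $L^2(dw)$. Only boxes with $\max_ib_i\simeq\lambda$ contribute. For these put $\tau=\tau(\Xi)=\min_ib_i/\lambda\lesssim1$. There are $O((1+|l|)^n)$ of them with $\tau=2^{-l}$. Lemmas \ref{lem:W} and \ref{lem:V}, together with \eqref{Ap}, give
\begin{equation}\label{box}
\|U_\Xi^\lambda\|_{p,\mu}\lesssim\mu^{-c}\lambda^{\sigma(p)},\qquad q_k<p<p_*.
\end{equation}
To sum over $\Xi$ we need a gain in $\tau$.

\medskip
\noindent\textbf{Step 3: the case $\mu<\lambda$.}
Let $F=w^{1/2}\mathcal F_kf$. Then
$$
w(x)^{1/2}U_{t,\Xi}^\lambda f(x)=c_k^{-1}\int e^{it|\xi|}\chi(|\xi|/\lambda)\,\EE(x,\xi)\psi_\Xi(\xi)^2F(\xi)\,d\xi.
$$
The box $\Xi$ meets a sphere of radius $\simeq\lambda$ about the origin in a set of surface measure $O(\tau\lambda^{n-1})$. Polar coordinates, Plancherel's theorem in $t$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:E} yield
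$$
w(x)\int_\RR|U_{t,\Xi}^\lambda f(x)|^2\,dt\lesssim\tau\lambda^{n-1}\|f\|_2^2.
$$
Integrate over $\Omega_\mu\subset\{|x|\le\mu/\lambda\}$. Since $\sigma(2)=-1/2$, we get
$$
\|U_\Xi^\lambda\|_{2,\mu}\lesssim\mu^{n/2}\tau^{1/2}\lambda^{\sigma(2)}.
$$
Interpolation with \eqref{box} at an exponent in $(p,p_*)$ gives $\|U_\Xi^\lambda\|_{p,\mu}\lesssim\mu^{n/2}\tau^c\lambda^{\sigma(p)}$. A suitable geometric mean of this bound and \eqref{box} is $\mu^{-c}\tau^c\lambda^{\sigma(p)}$, with a smaller $c$. This is summable over $\Xi$, and \eqref{goal} follows.

\medskip
\noindent\textbf{Step 4: the case $\mu=\lambda$.}
Let $Q$ run over the unit lattice cubes and put $Q^*=\{y:\dist(y,GQ)\le3\}$. The sets $Q^*$ have bounded overlap. By \eqref{tail}, it is enough to estimate $\ind QU^\lambda\ind{Q^*}$ uniformly in $Q$.

By Lemma~\ref{lem:E}, the kernel of $W_\Xi V_t^\lambda W_\Xi^*$ is $O(|\Xi|)=O(\tau\lambda^n)$. Since $\omega$ is $G$-invariant and belongs to $A_p(\RR^n)$,
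$$
\|\ind QU_\Xi^\lambda\ind{Q^*}\|_{p,\lambda}\lesssim\tau\lambda^n\Big(\int_Q\omega\,dx\Big)^{1/p}\Big(\int_{Q^*}\omega^{-p'/p}\,dx\Big)^{1/p'}\lesssim\tau\lambda^n.
$$
Together with \eqref{box}, this gives
$$
\|\ind QU^\lambda\ind{Q^*}\|_{p,\lambda}\lesssim\sum_\Xi\big(\lambda^{\sigma(p)-c}\wedge\tau\lambda^n\big)\lesssim\lambda^{\sigma(p)-c}(\log\lambda)^{n+1}.
$$
This implies \eqref{goal} for $\mu=\lambda$.
\end{proof}

For $x\ne0$ we have $\sum_{j\ge1}h_{2^j}(x)^{-p'/p}\lesssim1$. So H\"older's inequality gives, for any functions $F_j$,
\begin{equation}\label{sum}
\Big\|\sum_{j\ge1}|F_j|\Big\|_p^p\lesssim\sum_{j\ge1}\int|F_j|^p\,h_{2^j}\,dw.
\end{equation}

\subsection{Proof of Theorem \ref{thm:B}}
Write
$$
(1+s^2)^{-\sigma(p)/2}=a_0(s)+\sum_{j\ge1}2^{-j\sigma(p)}a_j(2^{-j}s),
$$
where $a_0\in C_c^\infty(\RR)$ is even and the $a_j$, $j\ge1$, are supported in $[1/2,2]$ and bounded in $C^\infty$.

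The function $(e^{its}-1)a_0(s)$ is a sum of dyadic bumps of size $2^j$ at $s\simeq2^j$, $j\le1$. Hence $e^{it\sL}a_0(\sL)$ is bounded on $L^p(dw)$, uniformly in $t\in[1,2]$.

The remaining terms are $2^{-j\sigma(p)}U_t^{2^j}a_j(2^{-j}\sL)P_jf$. By \eqref{sum} and Proposition~\ref{prop}, the $p$-th power of the space-time norm of their sum is $\lesssim\sum_j\|P_jf\|_p^p$. Now apply \eqref{LP}. \qed

\subsection{Proof of Corollary \ref{cor:C}}
Clearly (i) implies (ii). The equivalence of (ii) and (iii) holds for all real $N>1$ and $1<p<2N/(N+1)$ by \cite[Theorem 1.1]{GS}, and $q_k'\le2N/(N+1)$.

Assume (iii) and put $r=p'$. Proposition~\ref{prop}, and \eqref{tail} on $\{|x|\le1/4\}$, give
$$
\int_1^2\|U_t^\lambda f\|_r^r\,dt\lesssim\lambda^{r\sigma(r)}\big(\|\ind{\mathcal A}f\|_r^r+\lambda^{-c}\|f\|_r^r\big).
$$
After a dilation by $\lambda$, this becomes
$$
\lambda^{-1-r\sigma(r)}\int_\lambda^{2\lambda}\|U_t^1f\|_r^r\,dt\lesssim\|\ind{\lambda\mathcal A}f\|_r^r+\lambda^{-c}\|f\|_r^r.
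$$
The operators $U^1_t$, $|t|\le2$, are uniformly bounded on $L^r(dw)$. Summing over dyadic $\lambda$, we obtain
$$
\int_\RR\|U_t^1f\|_r^r(1+|t|)^{-1-r\sigma(r)}\,dt\lesssim\|f\|_r^r.
$$
Now $m(\sL)$ is a constant multiple of $\int\widehat m(t)U_t^1\,dt$, and $(1+r\sigma(r))p/r=(N-1)(1-p/2)$. H\"older's inequality in $t$ shows that $m(\sL)$ is bounded on $L^r(dw)$, and duality gives (i).

For the singular part $m$ of $(1-s^2)_+^\delta$ we have $|\widehat m(t)|\lesssim(1+|t|)^{-1-\delta}$. So (iii) holds when $\delta>N(\frac1p-\frac12)-\frac12$. If $q_k'=2N/(N+1)$, the other exponents follow by duality and interpolation. \qed

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{Sufficiency}
Under (a) or (c) we take $q=2n/(n-1)$, and under (b) we take $q=2(n+1)/(n-1)$. Apart from Case~4 below, the passage from local smoothing to the maximal operator is standard, cf.\ \cite{MYZ,LSSY}.

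Put $\kappa=\b+(N-1)/2>0$. By Bessel asymptotics, $\mathcal J_{\b+N/2-1}=m_0+\sum_{j\ge1}m_j$ on $(0,\infty)$, where $m_0\in C_c^\infty(\RR)$ is even and
$$
m_j(s)=2^{-j\kappa}\sum_\pm e^{\pm is}a_{j,\pm}(2^{-j}s).
$$
The $a_{j,\pm}$ are supported in $[1/2,2]$ and bounded in $C^\infty$. Let $M_jf=\sup_{t>0}|m_j(t\sL)f|$. The operator $M_0$ is dominated by the Poisson maximal operator. For $j\ge1$,
\begin{equation}\label{easy}
\|M_jf\|_p\lesssim2^{j(1-\b)}\|f\|_p\quad(p>1),\qquad\|M_jf\|_2\lesssim2^{j(1/2-\kappa)}\|f\|_2.
\end{equation}
The first bound follows from \eqref{crude} by dilation. The second follows from Plancherel's theorem and the inequality $\sup|F|^2\le2\int_0^\infty|F|\,|F'|\,dt$, applied to $F(t)=m_j(t\sL)f(x)$.

Let now $p>q_k$ and $\lambda=2^j$. If $a$ is smooth and supported in $[1/2,2]$ and $1\le t\le2$, Mellin inversion gives
$$
a(ts)=\int_\RR\check a(y)\,t^{iy}\,\chi(s)\cdot s^{iy}\chi(s)\,dy
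$$
with $\check a$ rapidly decreasing. The multipliers $(s/\lambda)^{iy}\chi(s/\lambda)$ are bounded on $L^p(dw)$, with norms growing polynomially in $y$. So Proposition~\ref{prop} applies to $m_j(t\sL)$ and to $\lambda^{-1}\partial_tm_j(t\sL)$, with an additional factor $\lambda^{-\kappa}$ in the norm. Since
$$
\sup_{[1,2]}|F|^p\lesssim\lambda\int_1^2|F|^p+\lambda^{1-p}\int_1^2|F'|^p,
$$
we obtain
\begin{equation}\label{loc}
\int\sup_{1\le t\le2}|m_j(t\sL)f|^p\,h_{2^j}\,dw\lesssim2^{-j(\b p+N-1)}\|f\|_p^p.
\end{equation}
On the right $f$ may be replaced by $P_jf$. We dilate, sum over the intervals $t\in[2^l,2^{l+1}]$, and use $h_{2^j}\ge1$ and \eqref{LP}. This gives
\begin{equation}\label{glob}
\|M_jf\|_p\lesssim2^{-j(\b+(N-1)/p)}\|f\|_p,\qquad q_k<p<\infty.
\end{equation}

\medskip
\noindent\textbf{Case 1: $1<p\le2$.}
Interpolate the bounds in \eqref{easy}, the first taken at an exponent close to $1$. Then $\|M_j\|_{p\to p}\lesssim2^{j(1-\b-N/p'+\ep)}$, which is summable when $\b>1-N+N/p$.

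\medskip
\noindent\textbf{Case 2: $2<p\le q_k=2N/(N-1)$.}
Interpolate the $L^2$ bound with \eqref{glob} at an exponent close to $q_k$. Then $\|M_j\|_{p\to p}\lesssim2^{j(1/p-\kappa+\ep)}$, which is summable when $\b>1/p+(1-N)/2$.

\medskip
\noindent\textbf{Case 3: $p>q_k$ and $\b>(1-N)/p$.}
Sum \eqref{glob} over $j$.

\medskip
\noindent\textbf{Case 4: $p>q_k$ and $\b=(1-N)/p$.}
Let $F_{j,l}=\sup_{2^l\le t\le2^{l+1}}|m_j(t\sL)f|$ and
$$
F_j'=\ind{\{|x|\le1/4\}}\sup_{1\le t\le2}\big|m_j(t\sL)(\ind{\mathcal A}P_jf)\big|,\qquad F_j''=(F_{j,0}-F_j')_+.
$$
By \eqref{sum} and \eqref{loc}, $\|\sum_jF_j'\|_p^p\lesssim\sum_j\|\ind{\mathcal A}P_jf\|_p^p$.

We also have $\|F_j''\|_p\lesssim2^{-cj}\|P_jf\|_p$. On $\{|x|\le1/4\}$ this follows from \eqref{tail}. Elsewhere it follows from \eqref{loc}, because $h_{2^j}\gtrsim2^{cj}$ there. Adding the two parts and dilating, we get for every $l\in\ZZ$
$$
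\Big\|\sum_{j\ge1}F_{j,l}\Big\|_p^p\lesssim\sum_{j\ge1}\Big(\|\ind{2^l\mathcal A}P_{j-l}f\|_p^p+2^{-cj}\|P_{j-l}f\|_p^p\Big).
$$
The annuli $2^l\mathcal A$ have bounded overlap. Hence the sum of the right-hand sides over $l$ is $\lesssim\sum_i\|P_if\|_p^p\lesssim\|f\|_p^p$. Since $M_*^\b f\le M_0f+\sup_l\sum_jF_{j,l}$, the conclusion follows.

\subsection{Necessity}
If $f=f_0(|\cdot|)$, then $M_t^\b f=(M_t^{\nu,\b}f_0)(|\cdot|)$, where $\nu=N/2-1$ and $M_t^{\nu,\b}$ is the integral operator of \cite{NRS}. Its kernel is locally integrable on $(0,\infty)$. So, by Fatou's lemma, an a priori bound for $M_*^\b$ implies that $M_*^{\nu,\b}$ is bounded on $L^p(\RR_+,r^{N-1}dr)$. By \cite[Corollary 1.3]{NRS}, this holds if and only if $p>1$ and
$$
\frac1p<\b+\frac{N-1}2,\qquad\frac{-\b}{N-1}\le\frac1p<1-\frac{1-\b}N.
$$
These inequalities are equivalent to \eqref{cond}. \qed

\section{Proofs of Lemmas \ref{lem:E}--\ref{lem:V}}\label{sec:lem}

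The definition of $T_v$ and the product rule show that, for $x$ off the walls,
\begin{equation}\label{sys}
\partial_v\EE(\cdot,\xi)(x)=i\ip v\xi\,\EE(x,\xi)+\sum_{\a\in R_+}k_\a\frac{\ip\a v}{\ip\a x}\,\EE(x,s_\a\xi).
\end{equation}
The same identity holds with the two variables exchanged. Recall also that every positive root is a combination of simple roots with non-negative coefficients.

\subsection{Proof of Lemma \ref{lem:E}}
We may assume that $\xi$ is off the walls and that $x=\sum x_i\varpi_i$ with all $x_i>0$. Join $0$ to $x$ by the path
$$
x(t)=\sum_i(x_i\wedge t)\,\varpi_i,\qquad0<t\le t_*=\max_ix_i.
$$
For $\a\in R_+$, the number $\ip\a{\dot x}$ is either $0$ or $\simeq1$, and $\ip\a{x(t)}\ge t\ip\a{\dot x}$. Hence $\ell_\a=\ip\a{\dot x}/\ip\a{x(t)}$ lies in $[0,1/t]$.

Let $\Phi=(\Phi_g)_{g\in G}$, where $\Phi_g(t)=\EE(x(t),g\xi)$, and put $\Pi_{g,\a}=\Phi_{s_\a g}\overline{\Phi_g}$. By \eqref{sys},
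\begin{align}
(|\Phi|^2)'&=2\operatorname{Re}\sum_{g,\a}k_\a\ell_\a\Pi_{g,\a},\label{en}\\
\Pi_{g,\a}'&=-i\ip\a{\dot x}\ip\a{g\xi}\,\Pi_{g,\a}+O(|\Phi|^2/t).\label{osc}
\end{align}

Fix a large constant $\Lambda$. Cut $(0,t_*]$ at the points $x_i$ and $\Lambda/|\ip\a\xi|$, which gives a bounded number of intervals. Let $(t_0,t_1)$ be one of them. Call a pair $(g,\a)$ \emph{slow} if $t|\ip\a{g\xi}|<\Lambda$ on this interval. Call it \emph{fast} if it is not slow and $\ell_\a\ne0$.

Slowness is preserved by $(g,\a)\mapsto(s_\a g,\a)$. Moreover, since $k$ is $G$-invariant,
$$
D:=\sum_{\a:\ (g,\a)\ \text{slow}}k_\a
$$
does not depend on $g$. So the slow pairs contribute at most $2D|\Phi|^2/t$ to \eqref{en}.

For a fast pair we have $|\ip\a{x(t)}\ip\a{g\xi}|\gtrsim\Lambda t/t_0$, and \eqref{osc} gives
$$
\Big(\frac{i\,\Pi_{g,\a}}{\ip\a{x(t)}\ip\a{g\xi}}\Big)'=\ell_\a\Pi_{g,\a}+O\Big(\frac{t_0}{t^2}|\Phi|^2\Big).
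$$
There are no fast pairs when $t_0=0$. Define
$$
Y=|\Phi|^2-2\operatorname{Re}\sum_{\text{fast}}\frac{ik_\a\Pi_{g,\a}}{\ip\a{x(t)}\ip\a{g\xi}}=\Big(1+O\Big(\frac{t_0}{\Lambda t}\Big)\Big)|\Phi|^2.
$$
If $\Lambda$ is large enough, then $Y\simeq|\Phi|^2$ and
$$
Y'\le\Big(\frac{2D}t+\frac{Ct_0}{t^2}\Big)Y.
$$
The function $\Theta(t)=\prod_{\a\in R_+}(\Lambda\wedge t|\ip\a\xi|)^{k_\a}$ satisfies $\Theta'/\Theta=D/t$. Hence $|\Phi|/\Theta$ grows at most by a bounded factor on each interval.

For small $t$, the bound $|E|\le1$ gives $|\Phi(t)|\lesssim t^\gamma w(\xi)^{1/2}=\Theta(t)$. Therefore $|\EE(x,\xi)|\le|\Phi(t_*)|\lesssim\Theta(t_*)\le\Lambda^\gamma$. \qed

\subsection{Proof of Lemma \ref{lem:W}}
By $G$-invariance we may take $h=1$ in the definition of $\Xi$. Fix $x,y$. Write $\xi=\sum b_i\zeta_i\varpi_i$ with $\zeta\in(1/2,2)^n$, and set
$$
\Psi_g(\zeta)=e^{-i\ip y\xi}\EE(gx,\xi),\qquad z_g=\big(b_i\ip{gx-y}{\varpi_i}\big)_{i=1}^n.
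$$
The kernel $W_\Xi(x,y)$ is a constant multiple of $b_1\cdots b_n\int\psi_\Xi\Psi_1\,d\zeta$.

Since $G$ is finite, there is a unit vector $v$ with $|\ip v{z_g}|\gtrsim|z_g|$ for all $g$. By \eqref{sys} in the second variable, the vector $\Psi=(\Psi_g)$ satisfies
$$
\partial_v\Psi=A(\zeta)\Psi,\qquad A(\zeta)=i\operatorname{diag}\big(\ip v{z_g}\big)+B(\zeta).
$$
The entries of $B$ are $0$ or $k_\a\partial_v\log\ip\a\xi$. As $\ip\a\xi$ is a combination of the $\zeta_i$ with non-negative coefficients, $B$ and each of its derivatives are bounded, uniformly in $b_1,\dots,b_n$.

Let $Z=\min_g|z_g|$. If $Z$ is large, then $A^{-1}$ and each of its derivatives are $O(1/Z)$. For a compactly supported smooth row vector $a$ we have
$$
\int a\Psi\,d\zeta=-\int\partial_v(aA^{-1})\Psi\,d\zeta.
$$
Apply this $2n$ times and use Lemma~\ref{lem:E}. For all values of $Z$ we get
$$
|W_\Xi(x,y)|\lesssim b_1\cdots b_n(1+Z)^{-2n}\le\sum_{g\in G}\phi(gx-y),\qquad\phi(z)=\prod_i\frac{b_i}{(1+b_i|\ip z{\varpi_i}|)^2}.
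$$
Convolution with $\phi$ is dominated by the composition of the one-dimensional Hardy--Littlewood maximal operators in the directions $\a_1,\dots,\a_n$. Each of them is bounded on $L^p(u\,dx)$. Since $u$ is $G$-invariant, the lemma follows for both $W_\Xi$ and $W_\Xi^*$. \qed

\subsection{Proof of Lemma \ref{lem:V}}
For $2<p<q$, define $\theta$, $a(p)$ and $\eta_0$ by
$$
\frac1p=\frac{1-\theta}2+\frac\theta q,\qquad a(p)=\frac{(1-\theta)p}2=\frac{q-p}{q-2},\qquad\eta_0=\gamma(p-2)-a(p).
$$
Then $\eta_0>0$ exactly when $p>q_k$. A direct computation gives
\begin{equation}\label{expo}
p\theta\Big(\frac{n-1}2-\frac nq\Big)=p\sigma(p)-\eta_0\ge0.
\end{equation}
For $H\subset R_+$ put $\gamma_H=\sum_{\a\in H}k_\a$. Let $\gamma'$ be the largest $\gamma_H$ over the sets $H$ that do not span $\RR^n$. Because $R$ spans, $\gamma'<\gamma$. At $p=q_k$ we have $a(p)=\gamma(p-2)<1$. So we can choose $p_*\in(q_k,q)$ such that
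\begin{equation}\label{range}
\gamma'(p-2)<a(p)<\gamma(p-2)<1,\qquad q_k<p\le p_*.
\end{equation}
Fix $p\in(q_k,p_*)$.

\medskip
\noindent\textbf{Step 1: a weighted $L^2$ bound.}
We show that, for $0\le a<1$,
\begin{equation}\label{L2}
\int_1^2\!\!\int|V_t^\lambda f|^2|x_1|^{-a}\,dx\,dt\lesssim(\log\lambda)^2\int|f|^2|x_1|^{-a}\,dx.
\end{equation}
By Plancherel's theorem in $(x_2,\dots,x_n)$, it suffices to treat the multiplier $e^{it\phi(\xi)}\chi(\phi(\xi)/\lambda)$ on $\RR$, where $\phi(\xi)=\sqrt{m^2+\xi^2}$, uniformly in $m\ge0$. Split it smoothly into a piece with $|\xi|\lesssim\lambda^{1/2}$ and $O(\log\lambda)$ pieces with $\pm\xi\simeq b$, where $\lambda^{1/2}\le b\lesssim\lambda$.

The $l$-th derivative of the first piece is $O(\lambda^{-l/2})$. Its kernel is thus $O(\lambda^{1/2}(1+\lambda^{1/2}|z|)^{-2})$, and it is bounded on $L^2(|x|^{-a}dx)$ because $|x|^{-a}\in A_2$.

Let $S_t$ be one of the other pieces and put $\delta=b/\lambda$. On its support $|\phi'|\simeq\delta$, and $|\phi^{(l)}|\lesssim\delta b^{1-l}$ for $l\ge2$. Also $b\delta\ge1$. Integration by parts shows that the kernel is $O(b(1+b|z|)^{-2})$ for $|z|\ge C\delta$. This part of $S_t$ is again bounded on $L^2$ and on $L^2(|x|^{-a}dx)$.

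The rest of $S_t$ moves supports by at most $C\delta$, so we may split $f$ into intervals of length $\simeq\delta$. On intervals outside $[-3C\delta,3C\delta]$ the weight is essentially constant, and the unweighted bound applies. If $f$ is supported in $[-3C\delta,3C\delta]$, we use Plancherel's theorem in $t$, which gives $\sup_x\int_\RR|S_tf(x)|^2\,dt\lesssim\delta^{-1}\int|f|^2$. Hence
$$
\int_\RR\int_{|x|\le4C\delta}|S_tf|^2|x|^{-a}\,dx\,dt\lesssim\delta^{-a}\int|f|^2\,dx\lesssim\int|f|^2|x|^{-a}\,dx.
$$
This proves \eqref{L2}.

\medskip
\noindent\textbf{Step 2: interpolation.}
Call a weight $u$ \emph{admissible} if, for all $\ep>0$,
$$
\int_1^2\!\!\int|V_t^\lambda f|^pu\,dx\,dt\lesssim\lambda^{p\sigma(p)-\eta_0+\ep}\int|f|^pu\,dx.
$$
Sums of admissible weights are admissible. So are their geometric means, by interpolation with change of measure \cite{SW}.

Let $0\le a<a(p)$. Interpolating in the same way between \eqref{L2} and $(\mathrm{LS}_q)$, and using \eqref{expo}, we find that $|\ip vx|^{-a}$ is admissible, uniformly in unit vectors $v$. Averaging over $v$ shows that $|x|^{-a}$ is admissible.

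Now let $\eta>\eta_0$ be close to $\eta_0$ and put $a=\gamma(p-2)-\eta$. By \eqref{range}, $\gamma'(p-2)<a<a(p)$. We claim that
$$
\omega(x)|x|^\eta\simeq\sum_{H}|x|^{-a+\gamma_H(p-2)}\prod_{\a\in H}|\ip\a x|^{-k_\a(p-2)},
$$
where $H$ runs over the subsets of $R_+$ that do not span $\RR^n$. Both sides are homogeneous of degree $-a$, so we may take $|x|=1$. Each term is then $\lesssim\omega(x)$. Conversely, for small $c$ the set $H=\{\a:|\ip\a x|<c\}$ does not span, and its term is $\simeq\omega(x)$.

Since $\gamma_H(p-2)<a$, each term is a geometric mean of $|x|^{-a}$ and the weights $|\ip\a x|^{-a}$. Hence $\omega|x|^\eta$ is admissible.

\medskip
\noindent\textbf{Step 3: the estimate with an $\ep$ loss.}
For $|z|\ge3$ the kernel of $V_t^\lambda$ is $O(\lambda^{-1}(1+|z|)^{-M})$. This part of the operator is bounded on $L^p(\omega\,dx)$ and on $L^p(\omega|x|^\eta dx)$, both weights being in $A_p(\RR^n)$.

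For the remaining part we apply Step~2 on each unit cube $Q$, multiply by $(1+\dist(0,Q))^{-\eta}$ and sum over $Q$. This gives
$$
\int_1^2\!\!\int|V_t^\lambda f|^p(|x|\wedge1)^\eta\,\omega\,dx\,dt\lesssim\lambda^{p\sigma(p)-\eta_0+\ep}\int|f|^p\omega\,dx.
$$
Let $\lambda^{\sigma(p)}\CC(\mu,\lambda)$ be the norm of $V^\lambda$ from $L^p(\omega\,dx)$ to $L^p(\Omega_\mu\times[1,2],\omega\,dx\,dt)$. On $\Omega_\mu$, $\mu>1$, we have $|x|\wedge1\simeq\mu/\lambda$. As $\eta$ may be arbitrarily close to $\eta_0$,
\begin{equation}\label{eps}
\CC(\mu,\lambda)\lesssim\lambda^\ep\mu^{-\eta_0/p},\qquad\mu>1.
\end{equation}
The lemma will follow, by summation over $\mu$, once we show that $\CC(\mu,\lambda)\lesssim\mu^{-c}$ for all $\mu$.

\medskip
\noindent\textbf{Step 4: removal of the loss.}
Let $T=\lambda/\mu\ge4$ and $d=(N-1)(\frac12-\frac1p)=\sigma(p)+\frac1p$. The set $\Omega=T\Omega_\mu$ lies in the unit ball and does not depend on $T$. By dilation, $T^d\mu^{\sigma(p)}\CC(\mu,\mu T)$ is the norm of $V^\mu$ from $L^p(\omega\,dx)$ to $L^p(\Omega\times[T,2T],\omega\,dx\,dt)$.

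We compare $V^\mu$ with the operator
$$
\mathcal Rh(x,t)=\int_{S^{n-1}}\int_\RR\kappa_\mu\big(t-\rho+\ip x\vartheta\big)\,h(\rho,\vartheta)\,d\rho\,d\vartheta,
$$
which does not involve $T$. Here $\kappa_\mu(y)=C_n\int e^{iys}\chi(s/\mu)s^{(n-1)/2}\,ds$, with a constant $C_n$ specified below. Let $\mathcal N(\mu)$ be the norm of $\mathcal R$ from $L^p(\RR\times S^{n-1},\omega(\vartheta)\,d\rho\,d\vartheta)$ to $L^p(\Omega\times\RR,\omega\,dx\,dt)$. For $x\in\Omega$, the kernel of $\mathcal R$ is $O(\mu^{n+1}(1+|t-\rho|)^{-M})$. Since $\omega\gtrsim1$ on the sphere, $\mathcal N(\mu)\lesssim\mu^{n+1}$.

Let $K_t$ be the convolution kernel of $V_t^\mu$. Take $x\in\Omega$, $t\in[T,2T]$ and $y=\rho\vartheta$, and put $I=[T/2,4T]$. Then
\begin{equation}\label{far}
K_t(x-y)=\ind I(\rho)\,\rho^{-\frac{n-1}2}\kappa_\mu\big(t-\rho+\ip x\vartheta\big)+O\Big(\frac{\mu^{n+1}T^{-(n+1)/2}}{(1+|t-\rho|)^M}\Big).
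\end{equation}
For $\rho\notin I$ this follows from the bound $|K_t(z)|\lesssim\mu^n(1+\mu|t-|z||)^{-M}$. For $\rho\in I$, insert the stationary phase expansion of the Fourier transform of the surface measure of $S^{n-1}$. For the right choice of $C_n$, its leading term with phase $e^{-is|z|}$ contributes $|z|^{-(n-1)/2}\kappa_\mu(t-|z|)$. The other terms fall within the error after integration by parts in $s$. Finally, use $|x-y|=\rho-\ip x\vartheta+O(1/T)$.

The weight $\omega$ is integrable over $\Omega$. The function $\omega^{-p'/p}$ is homogeneous of degree $\gamma(p-2)p'/p$ and is bounded on the sphere. By H\"older's inequality in $y$, the error in \eqref{far} therefore defines an operator of norm
$$
\lesssim\mu^{n+1}\,T^{-\frac{n+1}2+\frac{n-1}{p'}+\frac{\gamma(p-2)}p}=\mu^{n+1}T^{d-1}.
$$
The main term in \eqref{far} produces $\mathcal Rh$ with $h(\rho,\vartheta)=\ind I(\rho)\rho^{(n-1)/2}f(\rho\vartheta)$. The norm of $h$ is comparable to $T^d$ times the norm of $\ind{\{|y|\in I\}}f$ in $L^p(\omega\,dx)$. Thus
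\begin{equation}\label{one}
\mu^{\sigma(p)}\CC(\mu,\mu T)\lesssim\mathcal N(\mu)+\mu^{n+1}/T.
\end{equation}
Conversely, we have
\begin{equation}\label{two}
\mathcal N(\mu)\lesssim\mu^{\sigma(p)}\CC(\mu,\mu T)+\mu^{n+1}/T.
\end{equation}
To see this, note that $\mathcal R$ commutes with simultaneous translations in $t$ and $\rho$. On the time interval $lT+[T,2T]$, $l\in\ZZ$, replace $h$ by its restriction to $\rho\in lT+I$. The discarded part has $|t-\rho|\ge T/2$, so it contributes an operator of norm $O(\mu^{n+1}/T)$. The restricted part is estimated through \eqref{far}. The intervals $lT+I$ have bounded overlap, and summing $p$-th powers gives \eqref{two}.

We can now conclude. If $\mu=1$, then $\CC(1,\lambda)\lesssim1$ by \eqref{one} when $\lambda\ge4$, and by the decay of the kernel when $\lambda=2$. If $\mu\ge2$, put $T_0=\mu^{n+2}$. For $\lambda\le\mu T_0$ we use \eqref{eps} directly. For $\lambda>\mu T_0$ we combine \eqref{one} with \eqref{two} taken at $T_0$, and then use \eqref{eps}. As $\sigma(p)>0$, in both cases
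$$
\CC(\mu,\lambda)\lesssim\mu^{(n+3)\ep-\eta_0/p}+\mu^{-1}.
$$
For small $\ep$ this is $\lesssim\mu^{-c}$, and Lemma~\ref{lem:V} is proved. \qed

\end{document}
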